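\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[Decay of 2D flows with variable viscosity by duality]
{A short proof of the decay estimates for 2D inhomogeneous Navier-Stokes
equations with variable viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huang and Paicu on the decay of Lions
weak solutions to the 2D inhomogeneous Navier-Stokes equations with nearly
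constant viscosity. A single linear $H^1$ estimate, used forward and backward
in time, replaces the Fourier splitting iteration. The proof applies to every
weak solution, needs no assumption on the density at infinity, and removes the
loss in the decay rate of the gradient.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large time behavior of a planar incompressible fluid
whose viscosity is a function of its density:
\begin{equation}\label{INS}
\left\{\begin{array}{l}
\pa_t\rho+\dive(\rho u)=0,\qquad (t,x)\in\R^+\times\R^2,\\
\pa_t(\rho u)+\dive(\rho u\otimes u)-\dive(\mu(\rho)\cM(u))+\na\Pi=0,\\
\dive u=0,\qquad (\rho,u)|_{t=0}=(\rho_0,u_0).
\end{array}\right.
\end{equation}
Here $\rho$ is the density, $u$ the velocity, $\Pi$ the pressure and
$\cM(u)=\na u+\na^Tu$. The function $\mu$ is smooth and positive, and
$\mu_0=\mu(1)$. We always assume that $\dive u_0=0$ and
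$0<\rho_*\le\rho_0\le\rho^*<\infty$.

For constant viscosity, global smooth solutions were constructed in \cite{LS},
and finite energy solutions are now known to be unique \cite{HSWZ,Sk}. For
variable viscosity, Lions \cite{Li} constructed global weak solutions.
Desjardins \cite{De} obtained their $H^1$ regularity on the torus when
$\mu(\rho)$ is close to a constant; see \cite{GG,PW} for later developments.

Huang and Paicu \cite{HP} proved algebraic decay in the whole plane. They
combine the estimate of Desjardins with the Fourier splitting method of
Schonbek \cite{Sc} and Wiegner \cite{Wi}, which they run three times to get
logarithmic rates and a fourth time to get the algebraic one. Abidi and Zhang
\cite{AZ} reduce this to one logarithmic step followed by Wiegner's argument.
Both proofs use $\rho_0-1\in L^2$, and both control the pressure by the
div-curl lemma and the duality of the Hardy space with $BMO$.

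We prove the following statement, which contains the main theorem of Huang and
Paicu \cite[Theorem 1.2]{HP}. Let $\QQ=\na\Delta^{-1}\dive$ and $\PP=I-\QQ$,
and set $\beta(p)=\frac1p-\frac12$ and
\[
D(t)=\|u_t\|_{L^2}+\|\PP\dive(\mu(\rho)\cM(u))\|_{L^2}
+\|\QQ\dive(\mu(\rho)\cM(u))-\na\Pi\|_{L^2}.
\]

\begin{thm}\label{thm1}
Let $1<p<2$ and $u_0\in L^p(\R^2)\cap H^1(\R^2)$. Let $(\rho,u,\na\Pi)$ be any
Lions weak solution of \eqref{INS} such that
\begin{equation}\label{small}
\|\mu(\rho)-\mu_0\|_{L^\infty(\R^+\times\R^2)}\le\ep_0,
\end{equation}
where $\ep_0$ is a small absolute constant times $\mu_0$. Then for all $t\ge0$
and $\ep>0$,
\begin{gather}
\|u(t)\|_{L^2}^2\le C_1(t+e)^{-2\beta(p)},\qquad
\|\na u(t)\|_{L^2}^2\le C_1(t+e)^{-1-2\beta(p)},\label{dec1}\\
\Bigl(\int_0^\infty D\,dt\Bigr)^2
+\int_0^\infty(t+e)^{1+2\beta(p)-\ep}D^2\,dt\le C_1.\label{dec2}
\end{gather}
Here $C_1=C\exp(C\|u_0\|_{L^2}^4)(\|u_0\|_{L^p}^2+\|u_0\|_{H^1}^2)$, and $C$
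depends only on $p,\mu_0,\rho_*,\rho^*$ and, in \eqref{dec2}, on $\ep$.
\end{thm}

\begin{rmk}
In \cite{HP} it is also assumed that $\rho_0-1\in L^2$, and the second exponent
in \eqref{dec1} is $-1-2\beta(p)+\ep$. The computations in \cite{HP,AZ} are a
priori estimates. Here we also prove that the given weak solution has the
regularity that the estimates require.
\end{rmk}

The idea is to regard \eqref{INS} as a linear system for $u$, whose adjoint is
a system of the same kind run backward in time. The $H^1$ estimate shows that
the adjoint flow over a time $T$ maps $L^2$ into $\dot H^1$ with norm
$O(T^{-1/2})$. Hence it maps $L^2$ into $L^{p'}$ with norm $O(T^{-\beta(p)})$,
and the dual of this bound is the decay of $u$.

\begin{rmk}
Duality of this kind is classical for parabolic equations (see Nash \cite{Na}),
and backward Stokes systems appear in the decay analysis of \cite{HS}. The
closest earlier work is that of Danchin \cite{Da}. For \eqref{INS} with
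constant viscosity, he uses the backward linearized system to propagate
negative Sobolev norms of $\PP(\rho u)$ and to deduce decay estimates. We take
the use of that system from him. Lemma \ref{L4} below is due to Desjardins
\cite{De}, and Lemma \ref{comm} is the commutator bound of Friedrichs and
DiPerna-Lions \cite{DL}; both are proved here. Testing with the material
derivative goes back to Hoff \cite{Ho} and is used for variable viscosity in
\cite{GG,PW}. We test with its Leray projection, so that no pressure estimate,
Hardy space or $BMO$ is needed.
\end{rmk}

The same argument covers less regular velocities.

\begin{thm}\label{thm2}
Let $0<\alpha<1$, and replace $H^1$ by $H^\alpha$ in the hypotheses of Theorem
\ref{thm1}. Then for all $t>0$, $\ep>0$ and $0<r<\alpha$,
\begin{gather}
\|u(t)\|_{L^2}^2\le C_\alpha(t+e)^{-2\beta(p)},\qquad
\|\na u(t)\|_{L^2}^2\le C_\alpha t^{\alpha-1}(t+e)^{-\alpha-2\beta(p)},
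\label{dec3}\\
\Bigl(\int_0^\infty D\,dt\Bigr)^2
+\int_0^\infty t^{1-r}(t+e)^{r+2\beta(p)-\ep}D^2\,dt\le C_\alpha.\label{dec4}
\end{gather}
Here $C_\alpha$ is defined like $C_1$, with $H^\alpha$ in place of $H^1$ and
with $C$ depending also on $\alpha$ and $r$.
\end{thm}

\begin{rmk}
This is \cite[Theorem 1.3]{HP}, except that the gradient bound is written there
without a singular factor at $t=0$. Such a factor is necessary, since a bound
up to $t=0$ would force $u_0\in H^1$.
\end{rmk}

\noindent{\bf The organization of the paper.} Section 2 recalls the notion of
weak solution and proves two elementary lemmas. Theorem \ref{thm1} is proved in
Section 3, and Theorem \ref{thm2} in Section 4.

\medskip
\noindent{\bf Notation.} We write $\|\cdot\|_q$ for the norm of $L^q(\R^2)$,
$\beta$ for $\beta(p)$, and $(\na w)_{ij}=\pa_jw_i$. Integrals without limits
are over $\R^2$. Constants $c,C>0$ depend only on the parameters listed in the
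theorems. We set
\[
V=\{\phi\in H^1(\R^2):\dive\phi=0\},\qquad
X_T=H^1(0,T;L^2)\cap L^2(0,T;H^1).
\]

\section{Preliminaries}

We use the boundedness of the Riesz transforms on $L^4$ and $L^{4/3}$, the
identity $\|\cM(w)\|_2^2=2\|\na w\|_2^2$ for $w\in V$, and the
Gagliardo-Nirenberg inequality
\begin{equation}\label{GN}
\|f\|_{q'}\le C\|f\|_2^{1-2\beta(q)}\|\na f\|_2^{2\beta(q)},
\qquad 1<q\le2,\quad \tfrac1q+\tfrac1{q'}=1.
\end{equation}
In particular $\|f\|_4^2\le C\|f\|_2\|\na f\|_2$, and $X_T$ embeds in
$C([0,T];L^2)\cap L^4(0,T;L^4)$. Smooth fields with compact support in
$[0,T]\times\R^2$ are dense in $X_T$, and the same holds within the solenoidal
fields.

A Lions weak solution \cite[Chapter 2]{Li} solves \eqref{INS} in the sense of
distributions and satisfies $\rho_*\le\rho\le\rho^*$. For solenoidal
$z\in C_c^\infty([0,\infty)\times\R^2)$ it obeys
\begin{equation}\label{weak}
\int\rho_0u_0\cdot z(0)+\int_0^\infty\!\!\int
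\bigl(\rho u\cdot(z_t+u\cdot\na z)-\mu(\rho)\cM(u):\na z\bigr)=0,
\end{equation}
and its energy inequality gives
\begin{equation}\label{energy}
\|u\|_{L^\infty(\R^+;L^2)}+\|\na u\|_{L^2(\R^+;L^2)}\le C\|u_0\|_2.
\end{equation}
We also use the renormalization property \cite{DL}: if a bounded function
$\rho$ solves the continuity equation with a solenoidal velocity in
$L^2_{loc}(\R^+;H^1)$, then so does $b(\rho)$ for every $b\in C^1$. Thus, under
\eqref{small}, the triple $(\rho,\nu,v)=(\rho,\mu(\rho),u)$ satisfies on every
interval $[0,T]$
\begin{equation}\label{H}
\left\{\begin{array}{l}
\rho_*\le\rho\le\rho^*,\qquad|\nu-\mu_0|\le\ep_0,\qquad
v\in L^\infty(0,T;L^2)\cap L^2(0,T;V),\\[2pt]
\pa_t\rho+\dive(\rho v)=0,\qquad\pa_t\nu+\dive(\nu v)=0.
\end{array}\right.
\end{equation}

Given any triple satisfying \eqref{H}, we take the representative of $\rho$
that is weak-$*$ continuous in time, and we write $\dot w=w_t+v\cdot\na w$.
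Testing the equation for $\rho$ with $w\cdot z$, first for smooth fields and
then by density, gives
\begin{equation}\label{product}
\Bigl[\int\rho\,w\cdot z\Bigr]_s^t
=\int_s^t\!\!\int\rho\,(\dot w\cdot z+w\cdot\dot z),\qquad w,z\in X_T.
\end{equation}

The operator $\cT=\na\Delta^{-1}\PP\dive$ on matrix fields is a polynomial in
the Riesz transforms. Let $c_0\ge1$ bound its norm on $L^4$. We fix
$\ep_0=\mu_0/(4c_0)$.

\begin{lem}\label{L4}
If $w\in V\cap H^2$, and $\nu$ is Lipschitz with $|\nu-\mu_0|\le\ep_0$, then
\[
\|\na w\|_4^2\le C\|\na w\|_2\,\|\PP\dive(\nu\cM(w))\|_2,
\]
where $C$ depends only on $\mu_0$.
\end{lem}

\begin{proof}
Let $S=\nu\cM(w)$. Since $\cT\cM(w)=\na w$, we have
$\mu_0\na w=\cT S-\cT((\nu-\mu_0)\cM(w))$. The last term has $L^4$ norm at most
$\frac{\mu_0}2\|\na w\|_4$. Hence
$\|\na w\|_4^2\le C\|\cT S\|_4^2\le C\|\cT S\|_2\|\na\cT S\|_2$. Finally
$\|\cT S\|_2\le C\|\na w\|_2$ and $\|\na\cT S\|_2=\|\PP\dive S\|_2$.
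\end{proof}

Let $\eta_n=n^2\eta(n\,\cdot)$ be a standard mollifier in $x$, supported in
$\{|x|\le1/n\}$.

\begin{lem}\label{comm}
Assume \eqref{H}, and let $\nu_n=\eta_n*\nu$ and $v_n=\eta_n*v$. Then $v_n$,
$\na v_n$, $\na\nu_n$ and $\pa_t\nu_n$ are bounded functions. Moreover
$r_n=\pa_t\nu_n+v_n\cdot\na\nu_n$ satisfies $\|r_n\|_2\le C\|\na v\|_2$, with
$C$ independent of $n$.
\end{lem}

\begin{proof}
The first claim follows from $\pa_t\nu_n=-\dive(\eta_n*(\nu v))$ and
$v\in L^\infty(0,T;L^2)$. The same formula gives
\[
r_n(x)=\int\na\eta_n(y)\cdot\bigl(v_n(x)-v(x-y)\bigr)\,\nu(x-y)\,dy.
\]
Now use $\|\na\eta_n\|_1\le Cn$, and
$\|v_n-v(\cdot-y)\|_2\le\frac2n\|\na v\|_2$ for $|y|\le\frac1n$.
\end{proof}

\section{The Proof of Theorem \ref{thm1}}

We begin with the linear system. Given a triple satisfying \eqref{H}, we look
for a solenoidal $w\in X_T$ with $w(0)=w_0$ such that, for a.e.\ $t$,
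\begin{equation}\label{lin}
\int\bigl(\rho\dot w\cdot\phi+\nu\cM(w):\na\phi\bigr)=0
\qquad\text{for all }\phi\in V.
\end{equation}
Put $h=\|v\|_4^4+\|\na v\|_2^2$. The letter $K$ denotes any constant of the
form $C\exp(C\int_0^Th\,dt)$.

\begin{prop}\label{linear}
For each $w_0\in V$, problem \eqref{lin} has a unique solution. It satisfies,
for $0\le s\le t\le T$,
\begin{gather}
\|\na w(t)\|_2^2+\int_s^t\bigl(\|w_t\|_2^2+\|\dot w\|_2^2\bigr)\,d\tau
\le K\|\na w(s)\|_2^2,\label{H1}\\
\|w(t)\|_2^2+(t-s)\|\na w(t)\|_2^2\le K\|w(s)\|_2^2.\label{smooth}
\end{gather}
\end{prop}

\begin{proof}
\emph{Step 1. Reduction.} Taking $\phi=w$ in \eqref{lin} and using
\eqref{product}, we get
\begin{equation}\label{L2}
\|w(t)\|_2^2+\int_s^t\|\na w\|_2^2\,d\tau\le C\|w(s)\|_2^2,
\end{equation}
and hence uniqueness. It therefore suffices to construct a solution satisfying
\eqref{H1} for $s=0$. Indeed, restarting at time $s$ then gives \eqref{H1} in
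general. Integrating $\|\na w(t)\|_2^2\le K\|\na w(\tau)\|_2^2$ over
$\tau\in(s,t)$ and using \eqref{L2} gives \eqref{smooth}.

\smallskip
\emph{Step 2. Approximation.} Replace $\nu,v$ in \eqref{lin} by $\nu_n,v_n$,
and leave $\rho$ unchanged. Use Galerkin's method on increasing
finite-dimensional subspaces of $V$ that contain $w_0$ and have dense union.
Testing with $w_t$ gives, by the first part of Lemma \ref{comm},
\[
\frac14\frac d{dt}\int\nu_n|\cM(w)|^2+\rho_*\|w_t\|_2^2
\le C_n\|\na w\|_2\bigl(\|\na w\|_2+\|w_t\|_2\bigr).
\]
So the Galerkin solutions are bounded in $X_T$, and a weak limit $w_n$ solves
the regularized problem. Since $\nu_n$ is Lipschitz, testing with second
difference quotients of $w_n$ in $x$ (which lie in $V$) gives
$w_n\in L^2(0,T;H^2)$. This regularity justifies the next step.

\smallskip
\emph{Step 3. The uniform estimate.} In this step we write $w=w_n$ and
\[
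S=\nu_n\cM(w),\quad g=v_n\cdot\na w,\quad\dot w=w_t+g,\quad
E=\frac14\int\nu_n|\cM(w)|^2.
\]
Note that $E$ is comparable to $\|\na w\|_2^2$. The equation reads
$\PP\dive S=\PP(\rho\dot w)$, so Lemma \ref{L4} gives
\begin{equation}\label{w4}
\|\na w\|_4^2\le C\|\na w\|_2\|\dot w\|_2.
\end{equation}
Let $G$ be the matrix product $\na w\,\na v_n$. Then
$\na g=(v_n\cdot\na)\na w+G$ and $\dive g=\operatorname{tr}G$. We use
$\pa_t\nu_n=r_n-v_n\cdot\na\nu_n$, integrate by parts and recall that $S$ is
symmetric. This yields
\[
E'=-\int\dive S\cdot w_t+\int S:(\na g-G)+\frac14\int r_n|\cM(w)|^2.
\]
Split $g=\PP g+\QQ g$, and integrate by parts in the term containing $\PP g$.
The field $w_t+\PP g=\dot w-\QQ g$ is solenoidal, so in its product with
$\dive S$ we may replace $\dive S$ by $\rho\dot w$. Thus
\[
E'+\int\rho|\dot w|^2=\int\rho\dot w\cdot\QQ g+\int S:(\na\QQ g-G)
+\frac14\int r_n|\cM(w)|^2.
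\]
Since $\na\QQ g=\na^2\Delta^{-1}\operatorname{tr}G$, we have
\[
\|\na\QQ g-G\|_{4/3}\le C\|G\|_{4/3}\le C\|\na v\|_2\|\na w\|_4.
\]
Also $\|\QQ g\|_2\le\|g\|_2\le\|v\|_4\|\na w\|_4$ and $w_t=\dot w-g$. Lemma
\ref{comm}, Young's inequality and \eqref{w4} now give
\begin{align*}
E'+c\bigl(\|w_t\|_2^2+\|\dot w\|_2^2\bigr)
&\le C\bigl(\|v\|_4^2+\|\na v\|_2\bigr)\|\na w\|_4^2\\
&\le C\sqrt h\,\|\na w\|_2\|\dot w\|_2\le\frac c2\|\dot w\|_2^2+ChE.
\end{align*}
By Gronwall's lemma, $w_n$ satisfies \eqref{H1} with $s=0$, uniformly in $n$.

\smallskip
\emph{Step 4. The limit.} Along a subsequence, $w_n\rightharpoonup w$ in $X_T$,
and so $w_n(t)\rightharpoonup w(t)$ in $L^2$ for every $t$. Since $v_n\to v$ in
$L^2(0,T;L^2)$, the bounded sequence $\pa_tw_n+v_n\cdot\na w_n$ converges
weakly to $\dot w$ in $L^2(0,T;L^2)$. Also $\nu_n\to\nu$ boundedly and a.e.
Hence $w$ solves \eqref{lin}, and it satisfies \eqref{H1} with $s=0$ by lower
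semicontinuity.
\end{proof}

From now on $(\rho,u)$ is a Lions weak solution with $u_0\in L^2$ that
satisfies \eqref{small}, and $(\rho,\nu,v)=(\rho,\mu(\rho),u)$. By \eqref{GN}
and \eqref{energy} we may take $K=C\exp(C\|u_0\|_2^4)$ for every $T$. The
solutions of \eqref{lin} are then defined on $[0,\infty)$. The next lemma gives
both the regularity and the decay of $u$.

\begin{lem}\label{dual}
Let $w$ solve \eqref{lin} with $w_0\in V$, and let $q\in\{p,2\}$. Then for
a.e.\ $T>0$,
\[
\|u(T)-w(T)\|_2\le KT^{-\beta(q)}\|u_0-w_0\|_q.
\]
\end{lem}

\begin{proof}
Let $T$ be a Lebesgue point of $t\mapsto(\rho u)(t)\in L^2$ with $u(T)\in V$.
Put $U=u-w$ and $U(0)=u_0-w_0$. For every solenoidal $z\in X_T$,
\begin{equation}\label{pair}
\Bigl[\int\rho\,U\cdot z\Bigr]_0^T
=\int_0^T\!\!\int\bigl(\rho\dot z\cdot U-\nu\cM(z):\na U\bigr).
\end{equation}
For $w$ this identity follows from \eqref{product} and \eqref{lin}, because
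$\cM(w):\na z=\cM(z):\na w$. For $u$ it follows from \eqref{weak} by a cutoff
in time and density, because $u\in L^4(0,T;L^4)$.

The reversed triple $(\rho,\nu,-v)(T-t)$ also satisfies \eqref{H}, with the
same value of $\int_0^Th\,dt$. Apply Proposition \ref{linear} to it with datum
$U(T)$, and reverse time again. We obtain a solenoidal $z\in X_T$ with
$z(T)=U(T)$ such that
\[
\int\bigl(\rho\dot z\cdot\phi-\nu\cM(z):\na\phi\bigr)=0\quad(\phi\in V),\qquad
\|z(0)\|_2+\sqrt T\,\|\na z(0)\|_2\le K\|U(T)\|_2.
\]
The choice $\phi=U(t)$ shows that the right side of \eqref{pair} vanishes.
Therefore, by \eqref{GN},
\[
\rho_*\|U(T)\|_2^2\le\rho^*\|U(0)\|_q\|z(0)\|_{q'}
\le KT^{-\beta(q)}\|U(0)\|_q\|U(T)\|_2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Lemma \ref{dual} with $w_0=u_0$ shows that $u$ agrees, for a.e.\ $t$, with the
solution of \eqref{lin} with datum $u_0$. We take this representative. It is
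continuous in $L^2$ and satisfies \eqref{H1} and \eqref{smooth}. Lemma
\ref{dual} with $w_0=0$ gives
\begin{equation}\label{udec}
\|u(t)\|_2^2\le K\min\bigl\{\|u_0\|_2^2,\ t^{-2\beta}\|u_0\|_p^2\bigr\},
\end{equation}
which is the first bound in \eqref{dec1}.

By \eqref{product}, the momentum equation reads
$\dive(\nu\cM(u))-\na\Pi=\rho\dot u$. By \eqref{lin},
$\PP\dive(\nu\cM(u))=\PP(\rho\dot u)$. Subtracting gives
$\QQ\dive(\nu\cM(u))-\na\Pi=\QQ(\rho\dot u)$, and so
$D\le\|u_t\|_2+2\rho^*\|\dot u\|_2$. We apply \eqref{H1} on $[t,\infty)$, then
\eqref{smooth} on $[t/2,t]$, and then \eqref{udec}:
\begin{equation}\label{tail}
\begin{split}
Y(t):=\|\na u(t)\|_2^2+\int_t^\infty D^2\,d\tau
&\le K\|\na u(t)\|_2^2\\
&\le Kt^{-1}\|u(t/2)\|_2^2\le Kt^{-1-2\beta}\|u_0\|_p^2.
\end{split}
\end{equation}
Since also $Y(t)\le K\|\na u_0\|_2^2$ by \eqref{H1}, we have
$Y(t)\le C_1(t+e)^{-1-2\beta}$. This proves \eqref{dec1}.

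For a weight $\omega\ge0$ that is locally absolutely continuous on
$[0,\infty)$, Fubini's theorem gives
\begin{equation}\label{fub}
\int_0^\infty\omega D^2\,dt\le\omega(0)Y(0)+\int_0^\infty|\omega'|\,Y\,dt.
\end{equation}
With $\omega=(t+e)^{1+2\beta-\ep}$ the last integrand is at most
$C_1(t+e)^{-1-\ep}$. This bounds the second term in \eqref{dec2}. For
$\ep=\beta$ the function $1/\omega$ is integrable, so the Cauchy-Schwarz
inequality bounds the first term.
\end{proof}

\section{The Proof of Theorem \ref{thm2}}

Let $w^\lambda$ solve \eqref{lin} with the datum $w_0^\lambda\in V$ obtained by
restricting $\hat u_0$ to $\{|\xi|\le\lambda\}$. By Lemma \ref{dual} with
$q=2$, $w^\lambda(t)\to u(t)$ in $L^2$ for a.e.\ $t$ as $\lambda\to\infty$.
Apply Proposition \ref{linear} to the differences $w^\lambda-w^{\lambda'}$. It
shows that the convergence holds in $C([0,T];L^2)$ and, for every $s>0$, in the
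norms on the left of \eqref{H1}. So $u$ solves \eqref{lin} for positive times
and satisfies \eqref{H1} for $s>0$. Both $u$ and $u-w^\lambda$ satisfy
\eqref{smooth} for $s\ge0$.

Consequently \eqref{udec} and \eqref{tail} hold as before. Moreover, the choice
$\lambda=t^{-1/2}$ gives
\[
\|\na u(t)\|_2\le K\bigl(t^{-1/2}\|u_0-w_0^\lambda\|_2
+\|\na w_0^\lambda\|_2\bigr)\le Kt^{(\alpha-1)/2}\|u_0\|_{H^\alpha}.
\]
Hence $Y(t)\le C_\alpha t^{\alpha-1}(t+e)^{-\alpha-2\beta}$, which completes
the proof of \eqref{dec3}.

Finally take $\omega=t^{1-r}(t+e)^{r+2\beta-\ep}$ in \eqref{fub}. The first
term on the right is absent because $\omega(0)=0$, and
\[
|\omega'|\,Y\le C_\alpha t^{\alpha-r-1}(t+e)^{r-\alpha-\ep}
\]
is integrable because $r<\alpha$. For $\ep=\beta$ the function $1/\omega$ is
integrable because $r>0$. This proves \eqref{dec4}.\qed

\begin{thebibliography}{99}

\bibitem{AZ} H. Abidi and P. Zhang, On the global well-posedness of 2-D
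density-dependent Navier-Stokes system with variable viscosity,
arXiv:1301.2371.

\bibitem{Da} R. Danchin, Global well-posedness for 2D inhomogeneous viscous
flows with rough data via dynamic interpolation, arXiv:2404.02541.

\bibitem{De} B. Desjardins, Regularity results for two-dimensional flows of
multiphase viscous fluids, \emph{Arch. Rational Mech. Anal.} {\bf 137} (1997),
135--158.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations,
transport theory and Sobolev spaces, \emph{Invent. Math.} {\bf 98} (1989),
511--547.

\bibitem{GG} F. Gancedo and E. Garc\'ia-Ju\'arez, Global regularity of 2D
Navier-Stokes free boundary with small viscosity contrast, arXiv:2109.08764.

\bibitem{HSWZ} T. Hao, F. Shao, D. Wei and Z. Zhang, Global well-posedness of
inhomogeneous Navier-Stokes equations with bounded density, arXiv:2406.19907.

\bibitem{HS} T. Hishida and M. E. Schonbek, Stability of time-dependent
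Navier-Stokes flow and algebraic energy decay, arXiv:1412.0204.

\bibitem{Ho} D. Hoff, Global solutions of the Navier-Stokes equations for
multidimensional compressible flow with discontinuous initial data,
\emph{J. Differential Equations} {\bf 120} (1995), 215--254.

\bibitem{HP} J. Huang and M. Paicu, Decay estimates of global solutions to 2D
incompressible inhomogeneous Navier-Stokes equations with variable viscosity,
arXiv:1212.3918.

\bibitem{LS} O. A. Ladyzhenskaya and V. A. Solonnikov, Unique solvability of an
initial- and boundary-value problem for viscous incompressible nonhomogeneous
fluids, \emph{J. Soviet Math.} {\bf 9} (1978), 697--749.

\bibitem{Li} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 1:
Incompressible Models}, Oxford University Press, 1996.

\bibitem{Na} J. Nash, Continuity of solutions of parabolic and elliptic
equations, \emph{Amer. J. Math.} {\bf 80} (1958), 931--954.

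\bibitem{PW} Y. Peng and H. Wang, On regularity and stability results of global
weak solutions to two-dimensional Navier-Stokes equations with
density-dependent viscosity and vacuum, arXiv:2611.12759.

\bibitem{Sc} M. E. Schonbek, $L^2$ decay for weak solutions of the
Navier-Stokes equations, \emph{Arch. Rational Mech. Anal.} {\bf 88} (1985),
209--222.

\bibitem{Sk} S. \v{S}kondri\'c, Inhomogeneous 2D Navier-Stokes equations:
existence, uniqueness, stability, continuity in time and energy conservation of
weak solutions, arXiv:2504.16638.

\bibitem{Wi} M. Wiegner, Decay results for weak solutions of the Navier-Stokes
equations on $\R^n$, \emph{J. London Math. Soc.} (2) {\bf 35} (1987), 303--313.

\end{thebibliography}

\end{document}
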